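\documentclass[a4paper,12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath}

\numberwithin{equation}{section}

\def\bbC{\mathbb C}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\calS{\mathcal S}
\def\rme{\mathrm e}
\def\rmi{\mathrm i}
\def\wt{\widetilde}
\def\diag{\mathop{\mathrm{diag}}\nolimits}

\title{\bf Non-abelian loop Toda solitons\\ as averages of constant solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the Nirov--Razumov formulas for
solutions of the non-abelian untwisted loop Toda equations associated
with general linear groups. The dressing formula follows from one
telescoping identity and two applications of the Leibniz rule. The
$r$-soliton solution and its inverse are then obtained in Hirota form
as weighted averages of $2^r$ constant matrices.
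\end{abstract}

\section{Introduction}

Loop Toda systems \cite{LezSav92,RazSav97} are basic examples of
two-dimensional integrable field theories, and much of the interest in
them comes from their solitons. In the abelian case an $r$-soliton
solution is built from ratios of $\tau$-functions, each a sum of $2^r$
exponentials. It can be found by Hirota's method \cite{Hir04,Hol92} or
by rational dressing \cite{ZakSha79,Mik81}. The two approaches are
compared in \cite{NirRaz08a}.

Nirov and Razumov \cite{NirRaz08} extended this picture to non-abelian
equations with blocks of arbitrary, possibly unequal, sizes. Their
result has two parts. The first is a dressing formula, which produces a
solution of the Toda equations from solutions of two linear systems
\cite[(4.26)--(4.30)]{NirRaz08}. The second presents the multi-soliton
solution as the ratio of a matrix $\tau$-function to a scalar one, with
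explicit coefficients, and does the same for its inverse
\cite[section~5.3]{NirRaz08}. The proof averages a rational mapping over
an automorphism group, solves six families of residue conditions,
analyses the spectra of the coefficient matrices, and expands cofactors
into sums over permutations.

Here we prove both parts without these steps. The first part is checked
in section~\ref{s:3} by differentiating two products of three matrices.
The second comes from the observation that the numerator and the
denominator of the dressing formula are linear in each solution of the
adjoint linear system. Consequently an $r$-soliton solution is an average
of $2^r$ solutions built from single exponentials, and these are
constant. We use only the Leibniz rule and elementary properties of
determinants.

Several earlier constructions are related to ours. Expressions of the
form $1-UR^{-1}V$, with $R$ subject to relations like (\ref{e:R}) below,
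arise from binary Darboux transformations \cite{MatSal91,NimWil97}. For
the non-abelian Toda lattice with square blocks, Li and Nimmo
\cite{LiNim08} derive them by induction, using quasideterminant
identities. Other approaches use Marchenko's lemma \cite{EtiGelRet98},
integral operators \cite{Wid97}, or transfer matrices \cite{Sak09}. The
shortest earlier argument known to us is due to Dimakis and
M\"uller-Hoissen \cite[Theorem~2.1]{DimMul13}, who verify a first-order
`Miura equation' directly in an abstract bidifferential calculus.
Section~\ref{s:3} uses the same idea, and we claim no novelty for it. To
apply their theorem here, however, one would have to construct a calculus
adapted to the equations, solve a Sylvester equation, and show that the
outcome is block diagonal. One would then still have to prove the second
part of the result. In our argument $R$ is an explicit finite sum, and
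the blocks are separate from the start.

For a potential matrix Toda lattice, the same authors expand the
numerator and denominator of a soliton in exponentials and interpret the
ratios of the coefficients as tropical limits
\cite[section~4.2]{DimMul20}. This is the closest precedent for
section~\ref{s:4}. We have not found elsewhere the superposition formula
(\ref{e:sup}), which identifies the coefficients as solutions in their
own right and treats the inverse at the same time.

\section{Formulation of the equations} \label{s:2}

Fix a positive integer $p$ and positive integers $n_\alpha$,
$\alpha\in\bbZ$, with $n_{\alpha+p}=n_\alpha$. Put $n=n_1+\dots+n_p$. We
denote by $\partial_\pm$ the derivatives with respect to the coordinates
$z^\pm$ on $\bbR^2$, and by $1$ the unit matrix of any size. All mappings
are smooth and all matrices are complex.

Let $C_{+\alpha}$ and $C_{-\alpha}$ be matrix-valued functions of sizes
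$n_\alpha\times n_{\alpha+1}$ and $n_{\alpha+1}\times n_\alpha$,
$p$-periodic in $\alpha$, such that
\begin{equation}
\partial_+C_{-\alpha}=0, \qquad \partial_-C_{+\alpha}=0, \qquad
C_{-(\alpha-1)}C_{+(\alpha-1)}=C_{+\alpha}C_{-\alpha}.
\label{e:C}
\end{equation}
Let $c_+$ and $c_-$ be the $n\times n$ matrices with blocks $C_{+\alpha}$
in positions $(\alpha,\alpha+1)$ and $C_{-\alpha}$ in positions
$(\alpha+1,\alpha)$, respectively, the positions being taken modulo $p$.
The last condition in (\ref{e:C}) says that $c_+$ and $c_-$ commute. These
are the assumptions of \cite[section~4]{NirRaz08}.

The Toda equation
$\partial_+(\gamma^{-1}\partial_-\gamma)=[c_-,\gamma^{-1}c_+\gamma]$ for
$\gamma=\diag(\Gamma_1,\dots,\Gamma_p)$ is the system
\begin{equation}
\partial_+(\Gamma_\alpha^{-1}\partial_-\Gamma_\alpha)
= C_{-(\alpha-1)}\Gamma_{\alpha-1}^{-1}C_{+(\alpha-1)}\Gamma_\alpha
- \Gamma_\alpha^{-1}C_{+\alpha}\Gamma_{\alpha+1}C_{-\alpha}
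\label{e:toda}
\end{equation}
for invertible $n_\alpha\times n_\alpha$ matrices $\Gamma_\alpha$ with
$\Gamma_{\alpha+p}=\Gamma_\alpha$.

We need one symmetry of this system. Let $h_\alpha$ be constant
invertible matrices, $p$-periodic in $\alpha$, with
\begin{equation}
h_\alpha C_{+\alpha}=C_{+\alpha}h_{\alpha+1}.
\label{e:h}
\end{equation}
Replacing $\Gamma_\alpha$ by $h_\alpha^{-1}\Gamma_\alpha$ changes neither
$\Gamma_\alpha^{-1}\partial_-\Gamma_\alpha$ nor
$\Gamma_\alpha^{-1}C_{+\alpha}\Gamma_{\alpha+1}$, so it takes solutions
to solutions.

\section{The dressing formula} \label{s:3}

Choose nonzero complex numbers $\mu_1,\dots,\mu_r$ and
$\nu_1,\dots,\nu_r$ such that $\mu_j^p\ne\nu_i^p$ for all $i$ and $j$.
Let $u_j$ and $y_i$ be $\bbC^n$-valued solutions of the linear equations
\[
\partial_\pm u_j=-\mu_j^{\pm1}c_\pm u_j, \qquad
\partial_\pm\,{}^{t\!}y_i=\nu_i^{\pm1}\,{}^{t\!}y_i\,c_\pm .
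\]
Extend their blocks $u_{j,\alpha}$ and $y_{i,\alpha}$ periodically in
$\alpha$. Let $U_\alpha$ be the $n_\alpha\times r$ matrix with columns
$\mu_j^\alpha u_{j,\alpha}$, and $V_\alpha$ the $r\times n_\alpha$ matrix
with rows $\nu_i^{-\alpha}\,{}^{t\!}y_{i,\alpha}$. The linear equations
and the periodicity then read
\begin{equation}
\begin{aligned}
\partial_-U_\alpha&=-C_{-(\alpha-1)}U_{\alpha-1}, \quad &
\partial_-V_\alpha&=V_{\alpha+1}C_{-\alpha},\\
\partial_+U_\alpha&=-C_{+\alpha}U_{\alpha+1}, &
\partial_+V_\alpha&=V_{\alpha-1}C_{+(\alpha-1)},\\
U_{\alpha+p}&=U_\alpha\diag(\mu_j^p), &
V_{\alpha+p}&=\diag(\nu_i^{-p})V_\alpha .
\end{aligned}
\label{e:lin}
\end{equation}

Put $q_{ij}=\mu_j^p/\nu_i^p$. For a sequence of $r\times r$ matrices
$F_\beta$ with $(F_{\beta+p})_{ij}=q_{ij}(F_\beta)_{ij}$, define
\[
(\calS_\alpha[F_\beta])_{ij}
=\frac1{1-q_{ij}}\sum_{\beta=\alpha}^{\alpha+p-1}(F_\beta)_{ij}.
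\]
The sum of differences telescopes, so that
\begin{equation}
\calS_\alpha[F_\beta-F_{\beta+1}]=F_\alpha .
\label{e:tel}
\end{equation}
Now set
\begin{equation}
R_\alpha=\calS_\alpha[V_\beta U_\beta], \qquad
\Gamma_\alpha=1-U_\alpha R_\alpha^{-1}V_\alpha ,
\label{e:G}
\end{equation}
working on the open set where $R_1,\dots,R_p$ are invertible. These are
the matrices (4.26) and (4.27) of \cite{NirRaz08}. Since
$R_{\alpha+p}=\diag(\nu_i^{-p})R_\alpha\diag(\mu_j^p)$, all $R_\alpha$ are
invertible there, and $\Gamma_{\alpha+p}=\Gamma_\alpha$.

By (\ref{e:lin}), both derivatives of $V_\beta U_\beta$ have the form
$F_\beta-F_{\beta+1}$. For $\partial_-$ one takes
$F_\beta=-V_\beta C_{-(\beta-1)}U_{\beta-1}$, and for $\partial_+$ one
takes $F_\beta=V_{\beta-1}C_{+(\beta-1)}U_\beta$. Applying (\ref{e:tel})
to $V_\beta U_\beta$ and to these two sequences, we get
\begin{equation}
\begin{gathered}
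R_\alpha-R_{\alpha+1}=V_\alpha U_\alpha,\\
\partial_-R_\alpha=-V_\alpha C_{-(\alpha-1)}U_{\alpha-1}, \qquad
\partial_+R_{\alpha+1}=V_\alpha C_{+\alpha}U_{\alpha+1}.
\end{gathered}
\label{e:R}
\end{equation}
The first relation gives
$\Gamma_\alpha U_\alpha=U_\alpha R_\alpha^{-1}R_{\alpha+1}$, that is,
\begin{equation}
\Gamma_\alpha U_\alpha R_{\alpha+1}^{-1}=U_\alpha R_\alpha^{-1}.
\label{e:push}
\end{equation}
Multiplying by $V_\alpha$ on the right and adding $\Gamma_\alpha$ to both
sides, we see that
\begin{equation}
\Gamma_\alpha^{-1}=1+U_\alpha R_{\alpha+1}^{-1}V_\alpha .
\label{e:inv}
\end{equation}

Let $Q_\alpha=U_\alpha R_{\alpha+1}^{-1}V_{\alpha+1}$. The Leibniz rule,
together with (\ref{e:lin}) and (\ref{e:R}), gives
\begin{align}
\partial_-\Gamma_\alpha
&=(1-U_\alpha R_\alpha^{-1}V_\alpha)\,
C_{-(\alpha-1)}U_{\alpha-1}R_\alpha^{-1}V_\alpha
-U_\alpha R_\alpha^{-1}V_{\alpha+1}C_{-\alpha} \notag\\
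&=\Gamma_\alpha\,(C_{-(\alpha-1)}Q_{\alpha-1}-Q_\alpha C_{-\alpha}),
\label{e:minus}\\[.5em]
C_{+\alpha}+\partial_+Q_\alpha
&=(1+U_\alpha R_{\alpha+1}^{-1}V_\alpha)\,C_{+\alpha}\,
(1-U_{\alpha+1}R_{\alpha+1}^{-1}V_{\alpha+1}) \notag\\
&=\Gamma_\alpha^{-1}C_{+\alpha}\Gamma_{\alpha+1}.
\label{e:plus}
\end{align}
The second line of (\ref{e:minus}) uses (\ref{e:push}), and the second
line of (\ref{e:plus}) uses (\ref{e:inv}). As $\partial_+C_{-\alpha}=0$,
it follows that
\begin{multline*}
\partial_+(\Gamma_\alpha^{-1}\partial_-\Gamma_\alpha)
=C_{-(\alpha-1)}\bigl(\Gamma_{\alpha-1}^{-1}C_{+(\alpha-1)}\Gamma_\alpha
-C_{+(\alpha-1)}\bigr)\\
-\bigl(\Gamma_\alpha^{-1}C_{+\alpha}\Gamma_{\alpha+1}
-C_{+\alpha}\bigr)C_{-\alpha}.
\end{multline*}
The two terms without $\Gamma$ cancel by (\ref{e:C}), leaving
(\ref{e:toda}). This proves the first part of the result.

\medskip\noindent
{\em For any solutions $U$, $V$ of\/ {\rm(\ref{e:lin})}, the mappings
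$\Gamma_\alpha$ defined by\/ {\rm(\ref{e:G})} solve the periodic Toda
system\/ {\rm(\ref{e:toda})} on the open set where $R_1,\dots,R_p$ are
invertible. Their inverses are given by\/ {\rm(\ref{e:inv})}.}

\section{Soliton solutions} \label{s:4}

\subsection{Constant solutions} \label{s:4.1}

From now on the matrices $C_{\pm\alpha}$ are constant. Let
$\theta_\alpha$ and $\theta'_\alpha$ be constant matrices of sizes
$n_\alpha\times N$ and $N\times n_\alpha$, $p$-periodic in $\alpha$, such
that
\begin{equation}
C_{-\alpha}\theta_\alpha=\theta_{\alpha+1}, \quad
C_{+\alpha}\theta_{\alpha+1}=\theta_\alpha, \quad
\theta'_{\alpha+1}C_{-\alpha}=\theta'_\alpha, \quad
\theta'_\alpha C_{+\alpha}=\theta'_{\alpha+1}.
\label{e:theta}
\end{equation}
The product $\Theta=\theta'_\alpha\theta_\alpha$ does not depend on
$\alpha$, because $\theta'_{\alpha+1}C_{-\alpha}\theta_\alpha$ equals both
$\theta'_\alpha\theta_\alpha$ and $\theta'_{\alpha+1}\theta_{\alpha+1}$.

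This includes the setting of \cite[section~5.1]{NirRaz08}. There
$C_{\pm\alpha}$ have ones on the main diagonal and zeros elsewhere,
$N=\min n_\alpha$, and the first two relations in (\ref{e:theta}) are
imposed. The other two follow by transposition, with
$\theta'_\alpha={}^{t}\theta_\alpha$. For instance, $\theta_\alpha$ may
consist of the first $N$ columns of the unit matrix.

Write $\epsilon^x=\rme^{2\pi\rmi x/p}$. Choose integers $I_i$, $J_i$,
$K_i$ for $i=1,\dots,r$, and put
\[
m_i=\mu_i\epsilon^{I_i}, \qquad a_i=\nu_i\epsilon^{-J_i}, \qquad
b_i=\nu_i\epsilon^{-K_i}.
\]
Choose also a constant $N\times r$ matrix $f$ and constant $r\times N$
matrices $g^J$ and $g^K$.\footnote{In \cite{NirRaz08} the columns of $f$
are denoted by $c_{I_j}$, and the rows of $g^J$ and $g^K$ by
${}^{t\!}d_{J_i}$ and ${}^{t\!}d_{K_i}$.} To a subset $S$ of
$\{1,\dots,r\}$ we attach numbers $s_i$ and a matrix $g_S$. For $i\in S$,
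we put $s_i=b_i$ and take the $i$th row of $g_S$ from $g^K$. For
$i\notin S$, we put $s_i=a_i$ and take that row from $g^J$.

The functions $\varphi_\alpha(x)=x^\alpha\exp(-x^{-1}z^--xz^+)$ satisfy
\[
\partial_\pm\varphi_\alpha=-\varphi_{\alpha\pm1}, \qquad
\partial_\pm(1/\varphi_\alpha)=1/\varphi_{\alpha\mp1}.
\]
Let $\Phi_\alpha(m)=\diag(\varphi_\alpha(m_i))$, and define
$\Phi_\alpha(s)$ in the same way. By (\ref{e:theta}), the matrices
\begin{equation}
U_\alpha=\theta_\alpha f\,\Phi_\alpha(m), \qquad
V^S_\alpha=\Phi_\alpha(s)^{-1}g_S\,\theta'_\alpha
\label{e:UV}
\end{equation}
solve (\ref{e:lin}). The $(i,j)$ entry of $V^S_\beta U_\beta$ is a
geometric progression in $\beta$ with ratio $m_j/s_i$, and
$(m_j/s_i)^p=q_{ij}$. Summing it, we find that the corresponding matrix
$R_\alpha$ is
\begin{equation}
R^S_\alpha=\Phi_\alpha(s)^{-1}\Delta_S\,\Phi_\alpha(m), \qquad
(\Delta_S)_{ij}=\frac{s_i}{s_i-m_j}\,(g_S\Theta f)_{ij}.
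\label{e:RS}
\end{equation}
We assume that all $\Delta_S$ are invertible, as is also needed for the
formulas of \cite{NirRaz08} to make sense.

The exponentials now cancel in (\ref{e:G}) and (\ref{e:inv}). Thus $U$
and $V^S$ produce a constant solution, which we denote by $X_{\alpha,S}$:
\begin{equation}
X_{\alpha,S}=1-\theta_\alpha f\Delta_S^{-1}g_S\,\theta'_\alpha, \qquad
X_{\alpha,S}^{-1}=1+\theta_\alpha fB_S^{-1}g_S\,\theta'_\alpha .
\label{e:X}
\end{equation}
Here $B_S=\Phi_\alpha(s)R^S_{\alpha+1}\Phi_\alpha(m)^{-1}$ has entries
$m_j(g_S\Theta f)_{ij}/(s_i-m_j)$. By (\ref{e:theta}), for any
$N\times N$ matrix $L$ we have
\[
\theta_\alpha L\theta'_\alpha C_{+\alpha}
=\theta_\alpha L\theta'_{\alpha+1}
=C_{+\alpha}\theta_{\alpha+1}L\theta'_{\alpha+1}.
\]
Hence the matrices $h_\alpha=X_{\alpha,\varnothing}$ satisfy (\ref{e:h}).

The determinants of the matrices (\ref{e:RS}) will serve as weights. We
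normalize them as
\begin{equation}
w_{\alpha,S}=\frac{\det R^S_\alpha}{\det R^\varnothing_\alpha}
=\frac{\det\Delta_S}{\det\Delta_\varnothing}
\prod_{i\in S}\frac{\varphi_\alpha(a_i)}{\varphi_\alpha(b_i)}
=\frac{\det\Delta_S}{\det\Delta_\varnothing}
\prod_{i\in S}\epsilon^{\alpha\rho_i}\rme^{Z_i},
\label{e:w}
\end{equation}
where $\rho_i=K_i-J_i$ and, with
$\zeta_i=-\rmi\nu_i\epsilon^{-(K_i+J_i)/2}$,
\[
Z_i=(b_i^{-1}-a_i^{-1})z^-+(b_i-a_i)z^+
=2\sin\frac{\pi\rho_i}{p}\,(\zeta_i^{-1}z^-+\zeta_iz^+).
\]

\subsection{One soliton}

For $r=1$ take $V=V^\varnothing+V^{\{1\}}$. In this case $R_\alpha$ is a
scalar, and both $R_\alpha$ and
$R_\alpha\Gamma_\alpha=R_\alpha1-U_\alpha V_\alpha$ are linear in $V$.
Therefore
\[
\Gamma_\alpha
=\frac{X_{\alpha,\varnothing}+w_{\alpha,\{1\}}X_{\alpha,\{1\}}}
{1+w_{\alpha,\{1\}}}, \qquad
X_{\alpha,S}=1-\Bigl(1-\frac{m_1}{s_1}\Bigr)
\frac{\theta_\alpha fg_S\,\theta'_\alpha}{g_S\Theta f}.
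\]
Multiplication by $h_\alpha^{-1}$ on the left gives the one-soliton
solution of \cite[section~5.2]{NirRaz08}.

\subsection{Many solitons}

For general $r$ the same linearity holds one row at a time. Keep $U$ as
in (\ref{e:UV}) and take
\[
V=V^\varnothing+V^{\{1,\dots,r\}},
\]
which again solves (\ref{e:lin}). By the Schur complement formula, the
$(k,l)$ entries of $(\det R_\alpha)\Gamma_\alpha$ and of
$(\det R_{\alpha+1})\Gamma_\alpha^{-1}$ are, respectively,
\[
\det\begin{pmatrix} R_\alpha & V_\alpha e_l\\
{}^{t\!}e_kU_\alpha & \delta_{kl}\end{pmatrix}
\qquad\mbox{and}\qquad
\det\begin{pmatrix} R_{\alpha+1} & V_\alpha e_l\\
-{}^{t\!}e_kU_\alpha & \delta_{kl}\end{pmatrix},
\]
where the $e_k$ are the standard basis columns. In both matrices the last
row does not involve $V$. For $i\le r$, the $i$th row depends linearly on
the $i$th rows of the $V_\beta$ and does not involve their other rows.
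Each of the first $r$ rows is thus a sum of a $J$-term and a $K$-term, and
the same is true of the rows of $R_\alpha$. Choosing the $K$-term in
exactly the rows $i\in S$ amounts to replacing $V$ by $V^S$.
Multilinearity of the determinant now gives
\begin{equation}
\begin{aligned}
\det R_\alpha&=\sum_S\det R^S_\alpha,\\
(\det R_\alpha)\,\Gamma_\alpha&=\sum_S(\det R^S_\alpha)\,X_{\alpha,S},\\
(\det R_{\alpha+1})\,\Gamma_\alpha^{-1}
&=\sum_S(\det R^S_{\alpha+1})\,X_{\alpha,S}^{-1},
\end{aligned}
\label{e:sup}
\end{equation}
where $S$ runs over all subsets of $\{1,\dots,r\}$. Divide the first two
equalities by $\det R^\varnothing_\alpha$ and the third by
$\det R^\varnothing_{\alpha+1}$, and apply the symmetry (\ref{e:h}) with
$h_\alpha=X_{\alpha,\varnothing}$. This proves the second part of the
result.

\medskip\noindent
{\em Let $X_{\alpha,S}$ and $w_{\alpha,S}$ be given by\/
{\rm(\ref{e:X})} and\/ {\rm(\ref{e:w})}, and put
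$T_\alpha=\sum_Sw_{\alpha,S}$ and
$\wt X_{\alpha,S}=X_{\alpha,\varnothing}^{-1}X_{\alpha,S}$. On the open
set where $T_1,\dots,T_p$ are nonzero, the Toda system\/
{\rm(\ref{e:toda})} has the $r$-soliton solution
\begin{equation}
\wt\Gamma_\alpha=\frac1{T_\alpha}\sum_Sw_{\alpha,S}\,\wt X_{\alpha,S},
\qquad
\wt\Gamma_\alpha^{-1}
=\frac1{T_{\alpha+1}}\sum_Sw_{\alpha+1,S}\,\wt X_{\alpha,S}^{-1}.
\label{e:sol}
\end{equation}
It depends on $z^\pm$ only through the linear forms $Z_1,\dots,Z_r$.}

\medskip
To recover the notation of \cite{NirRaz08}, put
$H=\Delta_{\{1,\dots,r\}}\Delta_\varnothing^{-1}$. The $i$th row of
$\Delta_S\Delta_\varnothing^{-1}$ is that of $H$ if $i\in S$, and that of
the unit matrix otherwise. Hence $\det\Delta_S/\det\Delta_\varnothing$ is
the principal minor $\det(H_{ij})_{i,j\in S}$. In particular
$H_{ii}\ne0$, and
\[
w_{\alpha,S}=\eta_S\prod_{i\in S}E_{\alpha,i}, \qquad
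E_{\alpha,i}=H_{ii}\,\epsilon^{\alpha\rho_i}\rme^{Z_i}, \qquad
\eta_S=\frac{\det(H_{ij})_{i,j\in S}}{\prod_{i\in S}H_{ii}}.
\]
So the denominator and numerator of $\wt\Gamma_\alpha$ are the
$\tau$-functions (5.7) of \cite{NirRaz08}, with the same interaction
coefficients $\eta_S$. The matrices (\ref{e:X}) are the closed forms given
at the end of section~5.3 of that paper.\footnote{The paper
\cite{NirRaz08} also expands $X_{\alpha,S}$ in minors of $H$. This is
Cramer's rule applied to
$\Delta_S^{-1}=\Delta_\varnothing^{-1}(\Delta_S\Delta_\varnothing^{-1})^{-1}$.
For $S=\{i_1,\dots,i_\ell\}$ with $\ell\ge2$, the last sum printed there
contains only the contribution of the row $i_1$, and those of
$i_2,\dots,i_\ell$ should be added. The same applies to the expansion of
$X_{\alpha,S}^{-1}$. In the formula for the inverse solution the matrices
$\wt X$ keep the index $\alpha$, as in (\ref{e:sol}).}

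\section{Conclusion}

We have obtained the dressing formula from the two identities
(\ref{e:minus}) and (\ref{e:plus}), and the multi-soliton solutions from
the multilinearity of a determinant.

The argument needs fewer assumptions than the original one. The solitons
require only the relations (\ref{e:theta}), and no normal form of $c_\pm$.
In section~\ref{s:3} the numbers $\mu_j^p$ need not be distinct, nor need
the $\nu_i^p$. Repeating them gives the dressing formula with residues of
higher rank considered in \cite{NirRaz08b}.

The reductions noted in \cite{NirRaz08} also follow at once for these
solutions. From $\det(1-AB)=\det(1-BA)$ and (\ref{e:R}) we get
$\det\Gamma_\alpha=\det R_{\alpha+1}/\det R_\alpha$. Hence
$\det\gamma=\prod_i(\mu_i/\nu_i)^p$ is constant, and a constant scalar
factor brings $\gamma$ into the special linear group. When all $n_\alpha$
equal $1$, the same identity gives Hirota's abelian formula
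$\wt\Gamma_\alpha=T_{\alpha+1}/T_\alpha$.

It would be interesting to find a similar superposition formula for the
twisted, orthogonal and symplectic systems. There $U$ and $V$ are tied
together by the reduction, so the rows of $V$ cannot be varied
independently.

\end{document}
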